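\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\US}{\mathcal{U}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\LS}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bhabha scattering and a rational threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The square roots in the planar two-loop ladder of Bhabha scattering define a K3 surface, so they cannot be rationalised. We show that this obstruction disappears when the two fermion lines have different masses: the roots then define a rational threefold, and the K3 surface is a hyperplane section of it. We deduce that all integrals of the ladder family, with equal or unequal masses, are multiple polylogarithms to every order in dimensional regularisation. We also determine when radicals in one variable are guaranteed to lead to multiple polylogarithms: it is necessary and sufficient that their ratios can be rationalised one at a time.
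\end{abstract}
\maketitle

\section*{Introduction}
In 2013, J. Henn and V. Smirnov \cite{HS} studied the planar two-loop ladder of {\em Bhabha scattering}, in which an electron and a positron of mass $m$ exchange three photons. The first thing one wants to know about such a family of Feynman integrals is whether its expansion in $\epsilon=\frac{4-D}{2}$ can be written in terms of the {\em multiple polylogarithms}
\[G(a_1,\dots,a_k;v)=\int_0^v\frac{dv'}{v'-a_1}\,G(a_2,\dots,a_k;v'),\qquad G(;v)=1.\]
For a differential equation in canonical form the answer is yes if its square roots can be removed by a rational substitution; see \cite{BF,BvSW} for the theory of such substitutions. The ladder has three roots,
\begin{equation}\label{eq:three}
r_s=\sqrt{s(s-4m^2)},\quad r_t=\sqrt{t(t-4m^2)},\quad r_u=\sqrt{u(u-4m^2)},
\end{equation}
where $s+t+u=4m^2$. D. Festi and D. van Straten \cite{FvS} proved that they define a K3 surface of Picard number $20$, a member of the Ap\'ery--Fermi pencil. So there is no such substitution, and they proposed to look for the right class of functions on the K3 surface itself. The difficulty is real: F. Brown and C. Duhr \cite{BD} found an iterated integral of logarithmic forms with algebraic arguments that is not polylogarithmic.

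Henn and Smirnov wrote $22$ of their $23$ master integrals as polylogarithms up to weight four. M. Heller, A. von Manteuffel and R. Schabinger \cite{HMS} showed by direct integration that the remaining one, which has five propagators, is polylogarithmic to all orders. Heller \cite{He} then gave the two fermion lines different masses $m_1,m_2$, as in muon--electron scattering. With $\sigma=s-m_1^2-m_2^2$, he met the four roots
\begin{equation}\label{eq:four}
\begin{aligned}
r_s&=\sqrt{\sigma^2-4m_1^2m_2^2},&\qquad r_1&=\sqrt{t(t-4m_1^2)},\\
r_u&=\sqrt{(\sigma+t)^2-4m_1^2m_2^2},&\qquad r_2&=\sqrt{t(t-4m_2^2)}.
\end{aligned}
\end{equation}
They were regarded there as unrationalisable, and polylogarithms were fitted to the symbol up to weight four. As far as we know, it remained open in both settings whether the whole family is polylogarithmic to all orders.

It turns out that the problem with two masses is the easier one.\\

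\centerline{\bf Theorem A}
\vskip 8pt
{\em The four roots \eqref{eq:four} can be rationalised simultaneously. They define the rational threefold
\[M\colon\ (b_1^2-1)(b_2^2-1)=(\xi^2-1)(\eta^2-1),\]
and the K3 surface of Bhabha scattering is birational to its section $b_1=b_2$.

For all integer powers of the propagators and all numerators, every coefficient of the $\epsilon$-expansion of the ladder is polylogarithmic. This holds both for independent masses and for $m_1=m_2$.}\\

Here {\em polylogarithmic} means: a polynomial, with complex coefficients, in algebraic functions and in multiple polylogarithms with algebraic arguments. The proof uses no master integrals and no computer calculation.

The example raises the general question of how much rationalisation is really needed. The weakest general condition we know of is that of G. Papathanasiou, S. Weinzierl, K. Wu and Y. Zhang \cite{PWWZ}, in which the roots occurring in any one iterated integral must still be rationalised together. In one variable we can give the exact condition. A {\em radical} is a function $r$ with $r^N\in\C(v)^\times$ for some $N$. It is {\em rationalisable} if the curve with function field $\C(v,r)$ is rational.\\

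\centerline{\bf Theorem B}
\vskip 8pt
{\em For radicals $\rho_1,\dots,\rho_n$ the following are equivalent.
\begin{enumerate}
\item Each ratio $\rho_i/\rho_j$, taken on its own, is rationalisable.
\item For every choice of rational functions $R_{ij}$, all solutions of
\[f_i'=\frac{\rho_i'}{\rho_i}f_i+\sum_{j<i}R_{ij}f_j,\qquad i=1,\dots,n,\]
are polylogarithmic.
\end{enumerate}}
\vskip 8pt

For example, (1) holds for $1,\sqrt{v-p_1},\dots,\sqrt{v-p_n}$ with distinct $p_i$, although these roots together define a curve of genus $2^{n-2}(n-3)+1$. Square roots of this shape occur in the volumes of orthoschemes, which D. Rudenko \cite{Ru} expressed through polylogarithms by a different method. The integrals are also closely related to the iterated beta integrals of M. Hirose and N. Sato \cite{HiSa}.

Both theorems fit with A. Goncharov's conjecture that all mixed Tate periods are polylogarithmic. It was recently proved over number fields \cite{KRS}; we deal with functions, and use nothing from that theory. Our results have two limits. We do not determine the complex constants that occur as coefficients, and we do not treat the second planar Bhabha family, computed in \cite{DST}.

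\section{Polylogarithmic functions}\label{s:poly}
Let $Z$ be an irreducible complex variety and $\K$ an algebraic closure of $\C(Z)$. Finitely many elements of $\K$ can be regarded as holomorphic functions on a small ball in $Z$, and we shrink such balls without comment. A holomorphic function on the ball is {\em polylogarithmic} if it is a polynomial over $\C$ in elements of $\K$ and in branches of functions $G(a_1,\dots,a_k;1)$ with $a_i\in\K$. Divergent values are regularised in the usual way. The notion is preserved by pullback along dominant maps.

The following lemma is the basis of all calculations with hyperlogarithms (cf. \cite{Br}, \cite{Pa}).

\begin{lemma}\label{l:hyper}
Let $g$ be a vector of holomorphic functions of $v$ and of a point of $Z$, with $\partial g/\partial v=\Omega g$ for a strictly lower triangular matrix $\Omega$ over $\K(v)$. Assume that $g(v_0)$ is polylogarithmic for some $v_0\in\K$ that is not a pole of $\Omega$. Let $f$ be a $\K(v)$-linear combination of the components of $g$, continued along a path to $v_1\in\K$. If $f$ has a limit at $v_1$, then this limit is polylogarithmic.
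\end{lemma}
\begin{proof}
By partial fractions and integration by parts, the $\K(v)$-span of the functions $G(a_1,\dots,a_k;v-v_0)$ is closed under taking primitives. So $f$ is a sum of elements of this span, multiplied by polylogarithmic functions on $Z$.

Near $v_1$ each $G(a_1,\dots,a_k;v-v_0)$ is a polynomial in $\log(v-v_1)$ over the power series in $v-v_1$. The constant term is the regularised value at $v_1$. The other coefficients are polylogarithmic by induction on $k$, as one sees by differentiating. The limit of $f$ is the constant term of the resulting expansion.
\end{proof}

A germ $f$ on a smooth irreducible variety $X$ will be called {\em unipotent} if $f=\sum R_jg_j$, where the $R_j$ are rational functions and $dg=\Omega g$ for a flat, strictly lower triangular matrix $\Omega$ of rational $1$-forms. Derivatives of unipotent germs are unipotent.

\begin{lemma}\label{l:period}
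Let $(Y_b,D_b)$ be an algebraic family over an open subset of $X$, with $Y_b$ smooth and $D_b\subset Y_b$ closed. Let $\LS$ be a local system on the total space that is an iterated extension of trivial ones, with its regular singular connection. If the monodromy on $H^n(Y_b,D_b;\C)$ is unipotent, then the periods of $H^n(Y_b,D_b;\LS)$ are unipotent.
\end{lemma}
\begin{proof}
By the long exact sequences, the monodromy on $H^n(Y_b,D_b;\LS)$ is unipotent as well. The Gauss--Manin connection has regular singularities, and regular connections are equivalent to local systems \cite[II.7.9, II.5.9]{De}. So the connection is an iterated extension of trivial connections. A basis adapted to this filtration gives $\Omega$.
\end{proof}

On projective space one turns unipotent functions into polylogarithms by integrating along lines (cf. \cite[Section 3.1]{DST}). We need to know that this survives restriction to a subvariety, which may be far from rational and may lie in the polar locus of $\Omega$.

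\begin{proposition}\label{p:restrict}
Let $X$ be smooth, projective and rationally connected, for instance $X=\P^d$. Let $f$ be holomorphic and unipotent on a ball $\mathcal B\subset X$. Then the restriction of $f$ to any irreducible subvariety $Z$ that meets $\mathcal B$ is polylogarithmic.
\end{proposition}
\begin{proof}
Let $V$ be a Zariski open set on which the $R_j$ and $\Omega$ are regular, and fix $P_0\in V$. Any two points of $X$ over an algebraically closed field of characteristic zero lie on a rational curve \cite[IV.3.9]{Ko}; for $\P^d$ take a line. Apply this over $\K$ to $P_0$ and the generic point of $Z$. We get maps $\varphi_P\colon\P^1\to X$, depending algebraically on $P\in Z$, with $\varphi_P(0)=P_0$ and $\varphi_P(1)=P$.

Let $P$ vary in a small ball in $Z\cap\mathcal B$. Only finitely many points of $\P^1$ are mapped outside $V$. Choose a path from $0$ to $1$ that avoids them, except possibly at its end. Near the end of the path we have $f=\sum R_jg_j$ for some branch of $g$, because $\mathcal B\cap V$ is connected. Continue this branch back to $P_0$. By flatness, the vector $g(P_0)$ so obtained does not depend on $P$. Now apply Lemma~\ref{l:hyper} to $\varphi_P^*g$, with $v_0=0$ and $v_1=1$. The limit is $f(P)$.
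\end{proof}

\begin{remark}
The proposition shows that rational connectedness is as good as a rational parametrisation. For example, a cover of $\P^d$ defined by square roots and branched along a simple normal crossing divisor of degree at most $2d+1$ is a Fano variety with quotient singularities. It is therefore rationally connected \cite{Zh}, whether or not it is unirational.
\end{remark}

\section{The threefold}\label{s:M}
All our quantities are homogeneous in $s,t,m_1^2,m_2^2$, so we may put $t=-4$. Define
\[b_1=\frac{r_1}{4},\qquad b_2=\frac{r_2}{4},\qquad \xi=\frac{r_s+r_u}{4},\qquad \eta=\frac{r_s-r_u}{4}.\]

\begin{proposition}\label{p:M}
The field obtained by adjoining the roots \eqref{eq:four} to $\C(s,m_1^2,m_2^2)$ is the function field of $M$. It equals $\C(b_1,\xi,w)$, where $w=(\eta-1)/(b_2-1)$.
\end{proposition}
\begin{proof}
We have $r_i^2=16(1+m_i^2)$ and $r_s^2-r_u^2=8\sigma-16$. Hence
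\[m_i^2=b_i^2-1,\qquad \sigma=2(1+\xi\eta),\]
so $b_1,b_2,\xi,\eta$ generate the field. Moreover
\[4m_1^2m_2^2=\sigma^2-r_s^2=4(1+\xi\eta)^2-4(\xi+\eta)^2=4(\xi^2-1)(\eta^2-1),\]
which is the equation of $M$. With $\kappa=(b_1^2-1)/(\xi^2-1)$ it reads $\kappa(b_2^2-1)=\eta^2-1$. For fixed $b_1$ and $\xi$ this is a conic through the point $(b_2,\eta)=(1,1)$. Projecting from that point gives
\begin{equation}\label{eq:param}
b_2=\frac{2w-w^2-\kappa}{\kappa-w^2},\qquad \eta=1+w(b_2-1).
\end{equation}
\end{proof}

Equal masses correspond to the section $b_1=b_2=b$, that is, to the quartic
\[S\colon\ (b^2-1)^2=(\xi^2-1)(\eta^2-1).\]
Its function field is generated by the three roots \eqref{eq:three}. The same is true of the quartic of \cite{FvS}: the variables $x,y$ used there rationalise $r_s$ and $r_t$, and the remaining irrationality is $\sqrt{u/(u-4m^2)}$. This proves the first half of Theorem A.

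\begin{remark}\label{r:coord}
At a general point of $S$ the functions $b_1,\xi,w$ are local coordinates on $M$. Indeed, if the denominator in \eqref{eq:param} vanished on $S$, so would the numerator. Then $w(1-w)=0$ on $S$, which is false. So the K3 surface is birational to a surface in the $(b_1,\xi,w)$-space.
\end{remark}

\section{The ladder as a period}\label{s:period}
We describe the kinematics by four points $O,O',P_1,P_2$ in momentum space, with
\[(P_i-O)^2=(P_i-O')^2=m_i^2,\qquad (P_1-P_2)^2=s,\qquad (O-O')^2=t.\]
The seven inverse propagators and their Feynman parameters are as follows.
\[
\begin{array}{|c|c||c|c|}
\hline
m_1^2-(k_1-P_1)^2&\alpha_1&m_1^2-(k_2-P_1)^2&\beta_1\\
m_2^2-(k_1-P_2)^2&\alpha_2&m_2^2-(k_2-P_2)^2&\beta_2\\
-(k_1-O)^2&\alpha_3&-(k_2-O')^2&\beta_3\\
\hline
-(k_1-k_2)^2&z&&\\
\hline
\end{array}
\]
Put $x=\alpha_1+\alpha_2+\alpha_3$ and $y=\beta_1+\beta_2+\beta_3$. The points
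\[A=(\alpha_1P_1+\alpha_2P_2+\alpha_3O)/x,\qquad B=(\beta_1P_1+\beta_2P_2+\beta_3O')/y\]
move in the planes $\Pi=OP_1P_2$ and $\Pi'=O'P_1P_2$. We write
\[p=(A-O)^2,\qquad p'=(B-O')^2,\qquad \delta=(A-B)^2.\]
Completing the squares in $k_1$ and $k_2$ gives the Symanzik polynomials
\begin{equation}\label{eq:UF}
\US=xy+z(x+y),\qquad \FS=\US\cdot(xp+yp')-xyz\,\delta .
\end{equation}
For explicit formulas let
\[q(\alpha)=m_1^2\alpha_1^2-\sigma\alpha_1\alpha_2+m_2^2\alpha_2^2,\]
a binary form with discriminant $r_s^2$. Then $p=q(\alpha)/x^2$, $p'=q(\beta)/y^2$ and $\delta=q(\alpha/x-\beta/y)+t\alpha_3\beta_3/xy$. Hence $\FS=\FS_0+z\FS_1$, where
\begin{equation}\label{eq:F01}
\begin{aligned}
\FS_0&=xy(xp+yp')=y\,q(\alpha)+x\,q(\beta),\\
\FS_1&=(x+y)(xp+yp')-xy\,\delta=q(\alpha+\beta)-t\,\alpha_3\beta_3 .
\end{aligned}
\end{equation}

Let $\nu_1,\dots,\nu_7$ be the powers of the propagators and $|\nu|$ their sum. Up to normalisation, the scalar integral is
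\[I=\frac{\Gamma(|\nu|-D)}{\prod\Gamma(\nu_i)}\,J,\qquad
J=\int_{\R_+^6}\US^{|\nu|-3D/2}\,\FS^{D-|\nu|}\prod_{i=1}^3\alpha_i^{\nu_i}\beta_i^{\nu_{i+3}}\frac{d\alpha_i}{\alpha_i}\frac{d\beta_i}{\beta_i},\]
where $z=1$. It is defined by meromorphic continuation in $(\nu,D)$ and expanded at integral $\nu$ and $D=4$. An integral with a numerator is a combination of scalar integrals in dimensions $D+2j$, with coefficients rational in $D$ and the kinematics \cite{Ta}. So it is enough to treat $I$ near integral $\nu$ and even $D$.

We work near the {\em Euclidean region} $s,t<0$, $m_i^2>0$. There all coefficients of $\FS$ are positive and its set of monomials is constant, whether or not $m_1=m_2$. None of the roots \eqref{eq:four} vanishes there, so $M$ is unramified over this region. Let
\[Y=\P^6\setminus\{\alpha_1\alpha_2\alpha_3\,\beta_1\beta_2\beta_3\,x\,y\,z\,\US\,\FS=0\},\]
regarded as a family over $M$.

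\begin{lemma}\label{l:cycle}
The Laurent coefficients of $I$ are holomorphic near the Euclidean region. If the monodromy on $H^6(Y;\C)$ is unipotent, then they are unipotent functions on $M$.
\end{lemma}
\begin{proof}
Let $h_1,\dots,h_8$ be the functions $\alpha_i,\beta_i,\US,\FS$, and $\lambda_1,\dots,\lambda_8$ their exponents in $J$. The map $(\nu,D)\mapsto\lambda$ is a linear isomorphism, and the point of expansion has $\lambda\in\Z^8$. The Newton polytope of $\US\FS$ has full dimension, so $J$ converges for $\lambda$ in a non-empty open set \cite{BFP}.

Choose a smooth toric compactification whose fan refines the normal fan of the Newton polytope of $xy\,\US\FS$. The closure of $\R_+^6$ in it is a manifold with corners. Since all coefficients are positive, it does not meet the closure of $\{xy\,\US\FS=0\}$. Along each boundary divisor $E$ the integrand has as exponent a non-zero linear form $\ell_E(\lambda)$. We apply the usual regularisation of twisted cycles \cite[Section 3.2]{AK}, which replaces the collar of each boundary face by a small circle. It gives a compact twisted cycle $\gamma$ in $Y$, whose coefficients are Laurent polynomials in the $e^{2\pi i\lambda_j}$, such that
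\[\prod_E\bigl(e^{2\pi i\ell_E(\lambda)}-1\bigr)\cdot J=\int_\gamma\prod_jh_j^{\lambda_j}\prod_i\frac{d\alpha_i}{\alpha_i}\frac{d\beta_i}{\beta_i}.\]
The same cycle serves for all nearby kinematics. So the right hand side is entire in $\lambda$ and holomorphic in the kinematics.

Its Taylor coefficients of order $k$ at a point of $\Z^8$ are periods of $H^6(Y;\LS_k)$, where $\LS_k$ is the local system of polynomials of degree at most $k$ in the $\log h_j$. They are unipotent by Lemma~\ref{l:period}. The factors relating the right hand side to $I$ do not depend on the kinematics. Hence every Laurent coefficient of $I$, also in an iterated expansion, is a finite $\C$-linear combination of these Taylor coefficients.
\end{proof}

\section{The monodromy of the ladder}\label{s:mono}
We now check the hypothesis of Lemma~\ref{l:cycle} by cutting $Y$ into pieces governed by quadrics. Quadrics are used in the same spirit for general two-loop graphs in \cite{DHPV}.

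Let $L=\C(M)$. We call a variety over $L$ {\em good} if, after spreading it out over a Zariski open subset of $M$, the monodromy on its cohomology with compact supports is unipotent. We use three rules.
\begin{enumerate}
\item If two of $V$, a closed subset $V'$ and $V\setminus V'$ are good, then so is the third. Hence, if $V$ and all intersections of some closed subsets $V_1,\dots,V_r$ are good, then so is every locally closed set obtained from them by Boolean operations.
\item If $V$ is good, then so is its product with an affine space or with any other variety defined over $\C$.
\item A projective quadric is good if the non-degenerate part of its quadratic form has odd rank, or has a discriminant that is a square in $L$. We call such a form {\em admissible}.
\end{enumerate}
The first rule is the long exact sequence. For the third, the quadric is a cone over a smooth one, and monodromy can only exchange the two rulings. Notice that a quadratic plane containing a null vector defined over $L$ is admissible.

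Since $r_s\in L$, the conic $p=0$ in $\Pi$ is the union of two null lines $N_+,N_-$ through $O$, both defined over $L$. A {\em flat} of $\Pi$ is $\Pi$ itself or a non-empty intersection of some of the five lines
\[OP_1,\quad OP_2,\quad P_1P_2,\quad N_+,\quad N_- .\]
The four lines through $O$ all meet $P_1P_2$, and every flat that is a point is $O$ or lies on $P_1P_2$. Flats of $\Pi'$ are defined in the same way.

\begin{lemma}\label{l:delta}
For all flats $\Lambda\subset\Pi$ and $\Lambda'\subset\Pi'$, the variety $(\Lambda\times\Lambda')\cap\{\delta=0\}$ is good.
\end{lemma}
\begin{proof}
The differences of $O,O',P_1,P_2$ span a non-degenerate quadratic space of dimension $3$. The map $(A,B)\mapsto A-B$ sends $\Lambda\times\Lambda'$ onto an affine subspace $\Sigma$ of it. Let $\Sigma_\infty$ be the direction of $\Sigma$ and $\langle\Sigma\rangle$ its linear span. Our variety is the product of an affine space with the set of null vectors in $\Sigma$. This set is a projective quadric, whose form is pulled back from $\langle\Sigma\rangle$, minus the quadric of $\Sigma_\infty$. So we must show that $\Sigma_\infty$ and $\langle\Sigma\rangle$ are admissible. This is automatic unless the dimension is $2$.

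The directions of $\Pi$ and $\Pi'$ contain null vectors and are admissible. The planes $\langle P_i-O,P_j-O'\rangle$ are admissible too. Indeed, the two vectors have squares $m_i^2$ and $m_j^2$, and their product is
\begin{equation}\label{eq:gram}
m_i^2-t/2\quad\text{if } i=j,\qquad -(\sigma+t)/2\quad\text{if } i\neq j.
\end{equation}
So the discriminant is $r_i^2$ or $r_u^2$, up to a constant. We show that every other plane that occurs contains the direction of a null line.

Suppose that $\Sigma_\infty$ is a plane. If one of the flats is a plane or the line $P_1P_2$, then $\Sigma_\infty$ is the direction of $\Pi$ or $\Pi'$. Otherwise one of the flats is a null line, or they are $OP_i$ and $O'P_j$.

Suppose that $\Sigma_\infty$ is a line and $\langle\Sigma\rangle$ is a plane. By symmetry we may assume that $\Lambda$ is a line, and that $\Lambda'$ is a point or a line parallel to $\Lambda$. If $\Lambda'\subset\Pi$, then $\langle\Sigma\rangle$ is the direction of $\Pi$. If not, then $\Lambda'=\{O'\}$, because none of the four lines through $O'$ is parallel to $\Pi$. Then $\Lambda$ is null, or $\Lambda=P_1P_2$ and we get the direction of $\Pi'$, or $\Lambda=OP_i$ and we get $\langle P_i-O,P_i-O'\rangle$.
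\end{proof}

Let $W$ be the complement in $\P^5$ of the eight hyperplanes $\alpha_i=0$, $\beta_i=0$, $x=0$, $y=0$.

\begin{lemma}\label{l:F1}
The variety $W\cap\{\FS_1=0\}$ is good.
\end{lemma}
\begin{proof}
We show that $\FS_1$ is admissible on every intersection of the eight hyperplanes. By \eqref{eq:F01}, it is the pullback of a non-degenerate form on a space with basis $e_1,e_2,n,n'$, under the map
\[(\alpha,\beta)\mapsto(\alpha_1+\beta_1)e_1+(\alpha_2+\beta_2)e_2+\alpha_3n+\beta_3n'.\]
The form is the orthogonal sum of $q$ on $\langle e_1,e_2\rangle$ and of a plane with null vectors $n,n'$ and $n\cdot n'=-t/2$. Over $L$ both summands are hyperbolic. The image of an intersection of hyperplanes is a subspace $H=H_\alpha+H_\beta$, with $H_\alpha\subset\langle e_1,e_2,n\rangle$ and $H_\beta\subset\langle e_1,e_2,n'\rangle$.

If $\dim H$ is $0$, $1$ or $4$, there is nothing to prove. If $\dim H=3$, then $H$ is non-degenerate, or it is the orthogonal complement of a null vector. In the latter case its non-degenerate part is hyperbolic, by Witt cancellation.

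Let $\dim H=2$. If $H\subset\langle e_1,e_2,n\rangle$, then $H$ contains $n$ or projects isometrically onto $\langle e_1,e_2\rangle$. The same holds with $n'$. In the remaining case $H_\alpha$ and $H_\beta$ are lines outside $\langle e_1,e_2\rangle$. Then $H_\alpha$ is spanned by $n$ or some $e_i-n$, and $H_\beta$ by $n'$ or some $e_j-n'$. So $H$ contains a null vector, or $H=\langle e_i-n,e_j-n'\rangle$. These two vectors have squares $m_i^2$ and $m_j^2$, and their product is again given by \eqref{eq:gram}.
\end{proof}

\begin{proposition}\label{p:good}
The variety $Y$ is good.
\end{proposition}
\begin{proof}
Let $T\subset\Pi\times\Pi'$ be the set of $(A,B)$ that lie on no side of the triangles $OP_1P_2$ and $O'P_1P_2$, respectively. By Lemma~\ref{l:delta} and rule (1), every locally closed subset of $T$ defined by the vanishing or non-vanishing of $p$, $p'$ and $\delta$ is good.

The coordinates $(A,B,x/y)$ identify $W$ with $T\times\Gm$. In $W$ the equation $\FS_0=0$ reads $xp+yp'=0$. Its solution set is therefore the disjoint union of
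\[T\setminus\{pp'=0\}\qquad\text{and}\qquad(T\cap\{p=p'=0\})\times\Gm ,\]
so it is good. By \eqref{eq:F01}, the set $\{\FS_0=\FS_1=0\}$ equals $\{\FS_0=\delta=0\}$. It has the same description with $\delta=0$ imposed, so it is good as well. Together with Lemma~\ref{l:F1} this shows that $W\setminus\{\FS_0\FS_1=0\}$ is good.

Now $Y$ is the complement of $\{\US\FS=0\}$ in $W\times\Gm$, where the last coordinate is $z/y$. Both $\US$ and $\FS$ are linear in $z$. Using \eqref{eq:UF} for the intersection, we find the following.
\[
\begin{array}{|c|c|}
\hline
\text{Subset}&\text{Pieces}\\
\hline\hline
\US=0&T\times(\Gm\setminus\{-1\})\\
\hline
\US=\FS=0&(T\cap\{\delta=0\})\times(\Gm\setminus\{-1\})\\
\hline
\FS=0&W\setminus\{\FS_0\FS_1=0\}\ \text{ and }\ (W\cap\{\FS_0=\FS_1=0\})\times\Gm\\
\hline
\end{array}
\]
All these are good, and so is $W\times\Gm$. Rule (1) finishes the proof.
\end{proof}

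\begin{theorem}\label{t:A}
All Laurent coefficients of the ladder integrals are polylogarithmic, for independent masses and for equal masses.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:good} and Poincar\'e duality, the monodromy on $H^6(Y;\C)$ is unipotent. Take a general point of $S$ over the Euclidean region; the points over this region are Zariski dense in $S$. By Lemma~\ref{l:cycle} and Remark~\ref{r:coord}, each coefficient is holomorphic and unipotent on a ball around this point in the $(b_1,\xi,w)$-space. Apply Proposition~\ref{p:restrict} with $X=\P^3$, first for $Z=X$ and then for $Z$ the image of $S$. Restoring $t$ only multiplies $I$ by a power of $-t/4$, whose expansion involves logarithms.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
The proof finds the roots \eqref{eq:four} as discriminants of planes. They are exactly the four roots obtained in \cite{He} from the differential equation of the $37$ master integrals, which gives an independent check.
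\end{remark}

\section{Radicals in one variable}\label{s:radicals}
We turn to Theorem B. For later use we allow parameters, so the radicals are taken over $\K(v)$, with $Z$ and $\K$ as in Section~\ref{s:poly}. A non-trivial cyclic group acting on $\P^1$ has two fixed points. Hence a radical is rationalisable if and only if it has at most two branch points.

\begin{lemma}\label{l:star}
Assume that all ratios $\rho_i/\rho_j$ are rationalisable. Then either they are simultaneously rationalisable or, after a M\"obius transformation, there are $c\in\Q$ and $p_1,\dots,p_n\in\K$ such that
\[\frac{\rho_i}{\rho_j}\in\Bigl(\frac{v-p_i}{v-p_j}\Bigr)^{c}\,\K(v)\qquad\text{for all }i,j.\]
\end{lemma}
\begin{proof}
Let $d_i$ be the divisor of $\rho_i/\rho_1$, with coefficients in $\Q/\Z$. Each non-zero $d_i$ is a multiple of a difference of two points, and so is each non-zero $d_i-d_j$. Hence the supports of two non-zero $d_i$ always meet. If they meet in only one point, the two coefficients at that point are equal.

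If only one support $\{p,o\}$ occurs, a root of $(v-p)/(v-o)$ rationalises all ratios. If several supports occur and they share a point $o$, then all non-zero $d_i$ have the same coefficient $-c$ at $o$. So $d_i=c([p_i]-[o])$, where $p_i=o$ if $d_i=0$. This is the second alternative.

Otherwise the supports are the three sides of a triangle. Comparing coefficients around the triangle shows that each of them equals its negative, so it is $1/2$. The ratios then define a $(\Z/2\Z)^2$-cover with three branch points, which has genus $0$.
\end{proof}

In the second alternative the common cover can have arbitrarily high genus. The point of the next proof is that an iterated integral only sees the product of its radicals, and that this product becomes a power of a ratio of two linear forms.

\begin{proposition}\label{p:iter}
Assume that all ratios $\rho_i/\rho_j$ are rationalisable. Let $i_0,\dots,i_l$ be any sequence of indices, and let
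\[\omega_k\in(\rho_{i_k}/\rho_{i_{k-1}})\,\K(v)\,dv,\qquad k=1,\dots,l.\]
Take a path with end points in $\K$ that avoids the poles of the forms and the branch points of the ratios. Then $\int\omega_1\cdots\omega_l$ is polylogarithmic on $Z$.
\end{proposition}
\begin{proof}
In the first case of Lemma~\ref{l:star} this follows from Lemma~\ref{l:hyper}. In the second case we relabel the points and use partial fractions to assume that
\[\omega_k=(v-q_k)^{n_k}\Bigl(\frac{v-p_k}{v-p_{k-1}}\Bigr)^c\,dv,\qquad q_k\in\K,\quad n_k\in\Z .\]
We may cut the path at complex points and use the formula for the composition of paths. So we assume that it is a short segment, from $v_0$ to $v_{l+1}$. The integral is taken over the simplex $\Delta$ of ordered points $v_1,\dots,v_l$ of this segment, and its radical part is $\Phi^c$, where
\[\Phi=\prod_{k=1}^l\frac{v_k-p_k}{v_k-p_{k-1}}.\]
As the segment is short, the values of $\Phi$ on $\Delta$ lie inside a circle $C$ that does not enclose $0$. By Cauchy's formula,
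\begin{equation}\label{eq:cauchy}
\int\omega_1\cdots\omega_l=\frac1{2\pi i}\oint_C\zeta^c\,\Psi(\zeta)\,d\zeta,\qquad
\Psi(\zeta)=\int_\Delta\frac{\prod_k(v_k-q_k)^{n_k}\,dv_k}{\zeta-\Phi}.
\end{equation}

Now put
\[X_1=1,\qquad X_{k+1}=X_k\,\frac{v_k-p_k}{v_{k+1}-p_k},\qquad V_k=X_kv_k .\]
Then $(v_1,X_2,\dots,X_l)$ are birational coordinates, regular near $\Delta$. The recursion gives
\[V_{k+1}=V_k+p_k(X_{k+1}-X_k),\]
so every $V_k$ is an affine linear function of these coordinates. Furthermore
\[v_k-q_k=\frac{V_k-q_kX_k}{X_k},\qquad \Phi=\frac{V_l-p_lX_l}{v_1-p_0},\]
and
\[dv_1\cdots dv_l=\pm\,dv_1\prod_{k=2}^l\frac{V_k-p_{k-1}X_k}{X_k^2}\,dX_k .\]
The faces of $\Delta$ lie on the hyperplanes $v_1=v_0$, $X_k=X_{k+1}$ and $V_l=v_{l+1}X_l$. Thus $\Psi$ is the integral of a rational form with poles on hyperplanes, over a chain with boundary on hyperplanes. All these hyperplanes depend rationally on $p_k,q_k,v_0,v_{l+1},\zeta$.

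The relative cohomology of such a pair is built from the cohomology of complements of hyperplane arrangements. The latter is generated by the logarithmic forms of the hyperplanes, so it has trivial monodromy. Hence the monodromy of the pair is unipotent. We use this twice.

First regard $p_k,q_k,v_0,v_{l+1},\zeta$ as independent variables. By \eqref{eq:cauchy}, the function $\Psi$ is holomorphic near our configuration, and by Lemma~\ref{l:period} it is unipotent. The same holds for its derivatives in $\zeta$. Proposition~\ref{p:restrict} shows that their values at any fixed $\zeta_0\in C$ are polylogarithmic on $Z$.

Next regard the family over $Z'\times\A^1$, where $Z'$ is a finite cover of $Z$ on which all the data are rational. It follows that the $\K(\zeta)$-span of $\Psi$ and its $\zeta$-derivatives has a basis $g$ with $\partial g/\partial\zeta=\Omega g$ and $\Omega$ strictly lower triangular. We move $C$ slightly to avoid the poles. For general $\zeta_0\in C$ the vector $g(\zeta_0)$ is polylogarithmic, by the previous paragraph.

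Finally substitute $\zeta=\tau^N$, where $Nc\in\Z$. Then $\zeta^c$ is rational in $\tau$, and we may add a primitive of $\zeta^c\Psi$ to $g$ as a last component. Lemma~\ref{l:hyper}, applied along $C$, shows that \eqref{eq:cauchy} is polylogarithmic.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (1). By variation of constants, each $f_i/\rho_i$ is a linear combination of iterated integrals as in Proposition~\ref{p:iter}. Taking the end point as the coordinate on $Z$ gives (2).

Conversely, suppose that $\rho=\rho_j/\rho_i$ has $k\geq3$ branch points, for some $j<i$. On the cyclic cover defined by $\rho$, the corresponding eigenspace of $H^1$ has dimension $k-2>0$. So there is a form $\omega=R\rho\,dv$, with $R$ rational, that has no residues and is not exact. Take $R_{ij}=R$ and let all other coefficients be zero. Then $f_j=\rho_j$, $f_i=\rho_i\int\omega$ gives a solution.

Suppose that $\int\omega$ is polylogarithmic. The total differential of $G$ (cf. \cite[(2.24)]{HS}) and the shuffle product then express it through iterated integrals of forms $d\log h$ on some finite cover, with algebraic coefficients. A linear combination of such forms without residues is zero, as one sees by making its coefficients linearly independent over $\Q$. Also $\omega$ remains non-exact on the cover, as one sees by taking the trace. Hence $\omega$ and a basis of the logarithmic forms are linearly independent modulo exact forms. But iterated integrals of distinct words in such forms are linearly independent over the function field \cite{DDMS}. This is a contradiction.
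\end{proof}

\section{Back to the K3 surface}
Theorem B also applies to the equal-mass kinematics directly. The three roots \eqref{eq:three} have seven non-trivial products, and it turns out that only one of them can cause trouble.

\begin{corollary}\label{c:K3}
Put $m=1$, and let $\rho_1,\dots,\rho_n$ be products of some of $r_s,r_t,r_u$. Consider a flat system $df=\epsilon\,\Omega f$ in which $\Omega_{ij}$ is $\rho_i/\rho_j$ times a rational $1$-form in $s$ and $t$. Assume that no ratio $\rho_i/\rho_j$ is a rational multiple of $r_sr_tr_u$. Then all coefficients of every power series solution in $\epsilon$ are polylogarithmic.
\end{corollary}
\begin{proof}
On a line $t=\kappa s$, and also on a line $u=\kappa s$, the three radicands are constant multiples of
\[s(s-4),\qquad s\Bigl(s-\frac4\kappa\Bigr),\qquad s\Bigl(s-\frac4{1+\kappa}\Bigr).\]
So each root, and each product of two roots, has two branch points on the line. Join a fixed general point to the variable point by a line of the second kind followed by a line of the first kind. The solution is given by iterated integrals along these two lines, and Proposition~\ref{p:iter} applies to both.
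\end{proof}

The excluded product is the character by which the holomorphic $2$-form of the K3 surface transforms. It does occur in the ladder: in \cite{HS} the eleventh master integral is normalised by $r_u$ and the twentieth by $r_sr_t$. So Theorem A does not follow from Corollary~\ref{c:K3}, and the second mass is what takes us past this pair.

We end with the question that remains. The functions of the ladder are polylogarithmic because they extend from $S$ to $M$. We do not know whether {\em every} homotopy invariant iterated integral in the alphabet of Henn and Smirnov is polylogarithmic. By Corollary~\ref{c:K3}, a system with a non-polylogarithmic solution would have to involve the character of the holomorphic $2$-form. By Theorem A, it cannot be the two-loop ladder that supplies such a solution.

\end{document}
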